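\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Hess}{\nabla^2}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title[Sharp scalar-flatness criteria for critical metrics]{Sharp Scalar-Flatness Criteria for Critical Metrics of the $L^2$-Scalar Curvature Functional: Volume Growth and Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complete critical metric of $\mathcal S^2(g)=\int R_g^2\,dV_g$ in dimension $n\ge5$. Extending a theorem of Zhang, Catino, Mastrolia and Monticelli showed that it is scalar-flat if $R_g\in L^p$ for some $p\le P_n=\min\{\frac n2,\frac{7n-10}{2(n-4)}\}$. We replace integrability by a weaker condition that does not involve curvature, and we require criticality only on one end: a critical end that is not scalar-flat has volume growth at least $r^{2P_n}$. For ends, this exponent is optimal in every dimension. For $5\le n\le9$ we also show that an isometric action of a $k$-torus enlarges the rigidity range of complete metrics to $p\le\frac n2+\frac{k(10-n)}{2(n-4)}$, and we construct complete examples proving that this is the exact range for every $k\ge1$.
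\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
All manifolds are connected and have dimension $n\ge5$. We call a metric \emph{critical} if it is stationary for
$$
\mathcal S^2(g)=\int_M R_g^2\,dV_g
$$
under variations with compact support in the interior of $M$. By \cite[Proposition~4.66]{Besse}, this amounts to
\begin{equation}\label{EL}
R\Ric-\Hess R=3aR^2g,\qquad \Delta R=(n-4)aR^2,\qquad a=\frac1{4(n-1)} .
\end{equation}
Scalar-flat metrics are critical, and on a closed manifold there are no others.

For complete noncompact manifolds without boundary, Catino \cite{Catino} excluded positive scalar curvature. Catino, Mastrolia and Monticelli proved that $R\in L^2$ forces $R\equiv0$ if $R$ is bounded below \cite{CMM1} or if $n\ge10$ \cite{CMM2}. Zhang \cite{Zhang} did the same for $5\le n\le9$. The strongest result we know of is \cite[Theorem~1.3]{CMM3}: either $R\equiv0$ or $R<0$, and the first case occurs whenever $R\in L^p$ for some $0<p\le P_n$, where
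$$
P_n=\frac n2\quad(5\le n\le 10),\qquad P_n=\frac{7n-10}{2(n-4)}\quad(n\ge10).
$$
The same paper constructs examples on $\mathbb R^2\times\mathbb T^{n-2}$ with $R\in L^p$ exactly for $p>\frac{7n-10}{2(n-4)}$, and a further example in dimension six. These show that $P_n$ is optimal for $n=6$ and for $n\ge10$. Whether the range can be enlarged for $n=5,7,8,9$ is left open there.

\subsection{Main results}
Our first theorem assumes no integrability and no sign condition. It allows a compact boundary, on which nothing is prescribed, so it applies to a metric that is critical only on one end. Completeness means metric completeness. Fix $o\in M$ and write
$$
r=d_g(o,\cdot),\qquad B_s=\{r<s\},\qquad \Gamma=\max\Big\{1,\frac{(n-4)^2}{3(n+2)}\Big\}.
$$
Note that $2P_n=4+(n-4)/\Gamma$.

\begin{theorem}\label{thm:ends}
Let $(M^n,g)$, $n\ge5$, be complete, noncompact and critical, with compact (possibly empty) boundary. If $R\not\equiv0$, then $R<0$ outside a compact set, and
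\begin{equation}\label{main}
\liminf_{x\to\infty}r(x)^2|R(x)|\ge\frac{8(n-1)}{\Gamma},\qquad
\liminf_{s\to\infty}\frac{\Vol(B_s)}{s^{2P_n}}>0 .
\end{equation}
Consequently, each of the following conditions implies $R\equiv0$:
\begin{enumerate}
\item[(a)] $\liminf_{s\to\infty}s^{-2P_n}\Vol(B_s)=0$;
\item[(b)] $\liminf_{t\to0^+}t^{P_n}\Vol\{|R|>t\}=0$;
\item[(c)] $R\in L^p$ for some $0<p\le P_n$.
\end{enumerate}
\end{theorem}

Part (c) with $\partial M=\emptyset$ is the theorem of \cite{CMM3}. For $5\le n\le10$, part (a) says that a critical metric with less than Euclidean volume growth is scalar-flat.

The second theorem goes beyond the exponent $n/2$. For $5\le n\le9$ set
$$
P_{n,k}=\frac n2+\frac{k(10-n)}{2(n-4)} .
$$

\begin{theorem}\label{thm:sym}
Let $(M^n,g)$, $5\le n\le9$, be complete, critical and without boundary. Suppose that $\mathbb T^k$, $k\ge0$, acts effectively by isometries. If $R\in L^p$ for some $0<p\le P_{n,k}$, then $R\equiv0$. In particular, the conclusion holds for $0<p\le P_{n,1}$ as soon as $g$ has a nonzero Killing field.
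\end{theorem}

\begin{theorem}\label{thm:ex}
\leavevmode
\begin{enumerate}
\item[(i)] For each $n\ge5$ there is a complete critical manifold with compact boundary and $R<0$ such that $r^2|R|\to8(n-1)/\Gamma$, $\Vol(B_s)=O(s^{2P_n})$, and $R\in L^p$ for all $p>P_n$.
\item[(ii)] For $5\le n\le9$ and $1\le k\le n-1$ there is a complete critical manifold without boundary, with an effective isometric $\mathbb T^k$-action, such that $R<0$ and $R\in L^p$ for all $p>P_{n,k}$.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:ends} is optimal in every dimension, and Theorem~\ref{thm:sym} is optimal for every $k\ge1$.

We do not determine the threshold for arbitrary complete manifolds without boundary when $n=5,7,8,9$. Theorem~\ref{thm:ex}(ii) narrows the interval in which it lies:
$$
\begin{array}{l|cccc}
n&5&7&8&9\\ \hline
\text{lower bound }n/2\text{, from \cite{CMM3}}&5/2&7/2&4&9/2\\
\text{new upper bound }P_{n,1}&5&4&17/4&23/5\\
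\text{previous upper bound, from \cite{CMM3}}&25/2&13/2&23/4&53/10
\end{array}
$$

\subsection{Idea of the proof}
When there is a boundary, the sign alternative of \cite{CMM3} is not available. On an unbounded positive nodal domain the maximum principle gives only quadratic decay of $R$. We rule out that decay with a Busemann function, keeping a square term that is normally discarded in the weighted Laplacian comparison.

Where $R<0$ we put $\rho=(8(n-1)/|R|)^{1/2}$. Gradient bounds for this function also underlie \cite{CMM1,CMM2,CMM3,Zhang}. On an end we prove $|\nabla\rho|^2\le\Gamma+C\rho^{-\kappa}$ for some $\kappa>0$. The error is small enough for a differential inequality to give the exact growth exponent.

For Theorem~\ref{thm:sym} we use $h=\rho^{-2}g$. Up to a constant, this is the quasi-Einstein metric that Zhang \cite{Zhang} selected from the conformal family of \cite{CMM2}. We show that each circle of symmetry adds $(10-n)/4$ to a lower bound for the spectrum of its weighted Laplacian. The proof combines two known computations. One is the integrated Bochner formula for the logarithm of a density, as in \cite{BE,Perelman}. The other is Bochner's formula for the volume of orbits, which is used for Einstein manifolds in \cite{BL}. We then pass from the spectrum to integrability in the spirit of Brooks \cite{Brooks}.

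\subsection{Organization}
Section~\ref{sec:red} collects the equations. Sections~\ref{sec:sign} and~\ref{sec:grad} treat the sign and the gradient of $R$ at infinity. Section~\ref{sec:spec} contains the spectral estimate. Theorems~\ref{thm:ends} and~\ref{thm:sym} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:ex} in Section~\ref{sec:ex}.

\section{Reduction to weighted equations}\label{sec:red}

Through Section~\ref{sec:grad}, unless stated otherwise, $(M,g)$ is as in Theorem~\ref{thm:ends} and $R\not\equiv0$. The letters $c,C$ denote positive constants that may change from line to line. The first lemma is taken from \cite[Lemma~2.1]{CMM3}.

\begin{lemma}\label{lem:nodal}
In the interior of $M$, zero is a regular value of $R$, and $Z=\{R=0\}$ is totally geodesic.
\end{lemma}

\begin{proof}
Along a unit-speed geodesic $\sigma$ we have $R''=(\Ric(\dot\sigma,\dot\sigma)-3aR)R$. Hence $\{R=0,\nabla R=0\}$ is open and closed in the interior, and so it is empty. Moreover $\Hess R=0$ on $Z$ by \eqref{EL}.
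\end{proof}

On $\{R\ne0\}$ set $\varphi=\log|R|$, $q=|\nabla\varphi|$ and $L=\Delta+\ip{\nabla\varphi}{\nabla\cdot}$. Then \eqref{EL} reads
\begin{equation}\label{phi}
\Ric-\Hess\varphi=d\varphi\otimes d\varphi+3aRg,\qquad L\varphi=(n-4)aR .
\end{equation}
The weighted Bochner formula gives $\frac12Lq^2=|\Hess\varphi|^2+q^4+\frac14Rq^2$. By Kato's inequality,
\begin{equation}\label{Lq}
Lq\ge q\big(q^2+\tfrac14R\big)\qquad\text{where }q>0 .
\end{equation}

\begin{lemma}[Second variation]\label{lem:var}
Let $\sigma:[0,\ell]\to\{R\neq0\}\setminus\partial M$ be a unit-speed geodesic from $x$. Let $\chi$ be piecewise smooth with $\chi(0)=1$ and $\chi(\ell)=0$. Then there is a smooth function $D$ near $x$ such that $D(y)$ is the length of a curve close to $\sigma$ from $y$ to $\sigma(\ell)$, $D(x)=\ell$, $\nabla D(x)=-\dot\sigma(0)$, and
\begin{equation}\label{LD}
LD(x)=\int_0^\ell\big[n\chi'^2-(\chi'-\chi\varphi')^2-3aR\chi^2\big]\,dt,\qquad \varphi'=(\varphi\circ\sigma)'.
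\end{equation}
\end{lemma}

\begin{proof}
Let $D(\exp_xY)$ be the length of $t\mapsto\exp_{\sigma(t)}(\chi(t)Y(t))$, where $Y(t)$ is parallel. The variation formulas give $\nabla D(x)=-\dot\sigma(0)$ and
$$
\Delta D(x)=\int_0^\ell\big[(n-1)\chi'^2-\chi^2\Ric(\dot\sigma,\dot\sigma)\big]dt .
$$
Insert $\Ric(\dot\sigma,\dot\sigma)=\varphi''+\varphi'^2+3aR$ and integrate $\chi^2\varphi''$ by parts. The boundary term $\varphi'(0)$ cancels $\ip{\nabla\varphi}{\nabla D}$.
\end{proof}

Let $d$ be the distance from a point $x_0$. Suppose that $R\ne0$ and $R\ge-U$, with $U\ge0$, on an initial piece of length $\ell$ of a minimizing geodesic from $y$ to $x_0$. Taking $\chi$ linear, we obtain
\begin{equation}\label{comp}
Ld(y)\le n/\ell+aU\ell
\end{equation}
for a smooth upper barrier of $d$ at $y$. In maximum principle arguments we replace $d$ by this barrier without further comment. At $x_0$ itself, $d^2$ is smooth and $Ld^2=2n$.

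Next, given any metric $g$ and a positive function $\rho$, define
$$
h=\rho^{-2}g,\qquad w=\log\rho,\qquad f=-(n-4)w,\qquad K=10-n,\qquad G=|\nabla\rho|_g^2=|\nabla w|_h^2 .
$$
The operator $\Delta_f=\Delta_h-\ip{\nabla f}{\nabla\cdot}_h$ is symmetric for $d\mu=e^{-f}dV_h=\rho^{-4}dV_g$. Apart from normalization, the implication (i)$\Rightarrow$(iii) below is in \cite[Section~2]{Zhang}.

\begin{proposition}\label{prop:QE}
The following are equivalent.
\begin{enumerate}
\item[(i)] $g$ is critical and $R=-8(n-1)\rho^{-2}$.
\item[(ii)] $\Ric_g=-2\rho^{-1}\Hess_g\rho+6\rho^{-2}(d\rho\otimes d\rho-g)$ and $\rho\Delta_g\rho=3G+n-4$.
\item[(iii)] The pair $(h,w)$ satisfies
\begin{equation}\label{QE}
\Ric_h+\Hess_hf=K(dw\otimes dw-h),\qquad \Delta_fw=n-4 .
\end{equation}
\end{enumerate}
In this case $\Delta_f=\rho^2L$.
\end{proposition}

\begin{proof}
Substituting $R=-8(n-1)\rho^{-2}$ turns \eqref{EL} into (ii). Conversely, the trace of (ii) gives this value of $R$. The remaining assertions follow from the conformal change formulas
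\begin{gather*}
\Delta_f=\rho^2\big(\Delta_g-2\ip{\nabla w}{\nabla\cdot}_g\big),\qquad \Delta_fw=\rho\Delta_g\rho-3G,\\
\Ric_h+\Hess_hf=\Ric_g+2\rho^{-1}\Hess_g\rho-(n-4)\,dw\otimes dw+(\rho\Delta_g\rho-3G)h .\qedhere
\end{gather*}
\end{proof}

\section{The sign of the scalar curvature at infinity}\label{sec:sign}

\begin{proposition}\label{prop:sign}
We have $R<0$ outside a compact set. If $\partial M=\emptyset$, then $R<0$ everywhere.
\end{proposition}

\begin{proof}
By \eqref{EL}, $R$ has no positive interior local maximum, and by Lemma~\ref{lem:nodal} it changes sign near each interior zero. So it suffices to prove that $\{R>0\}$ is bounded. Suppose that it is not.

Choose a smooth proper function $\tau\ge0$ on $M$ and a large common regular value $\tau_0$ of $\tau$ and $\tau|_Z$. Then $\{R\ge0,\tau\ge\tau_0\}$ is a manifold with corners, disjoint from $\partial M$. Only finitely many of its components meet $\{\tau=\tau_0\}$, and the others cannot be compact. Hence it has a noncompact component $X$. With its intrinsic distance $d_X$, it is a proper geodesic space. Put $S=X\cap\{\tau=\tau_0\}$.

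A minimizing segment of $X$ that starts in $\{R>0\}$ and avoids $S$ can meet $Z$ only at its final point. Indeed, it first reaches $Z$ transversally, because $Z$ is totally geodesic. Any continuation in $X$ could then be shortened by a chord in a half-space chart. Thus Lemma~\ref{lem:var} applies to all the segments and rays used below.

\emph{Step 1: quadratic decay.} Let $x\in X$ with $R(x)>0$, let $0<s<d_X(x,S)$, and put $d=d_X(x,\cdot)$. The function $\varphi+2\log(s^2-d^2)$ attains its maximum over $\{d<s,R>0\}$ at some point $y$. There $Ld^2\le2(n+1)$ by \eqref{comp}, so
$$
(n-4)aR(y)\le\frac{4(n+1)}{s^2-d^2}+\frac{8d^2}{(s^2-d^2)^2}.
$$
Hence $s^4R(x)\le(s^2-d(y)^2)^2R(y)\le Cs^2$. It follows that $S\neq\emptyset$ and
\begin{equation}\label{decay}
R\le C\,d_X(\cdot,S)^{-2}\quad\text{on }X .
\end{equation}

\emph{Step 2: a Busemann function.} Choose a ray $\sigma_0$ in $X$ and set
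$$
\beta=\lim_{t\to\infty}\big(t-d_X(\cdot,\sigma_0(t))\big)-\beta_0,
$$
with $\beta_0$ so large that $\beta\le0$ on $S$. Then $\beta$ is $1$-Lipschitz, so $\beta\le d_X(\cdot,S)$. From every $x\in X$ there issues a ray $\sigma$ with $\beta(\sigma(t))=\beta(x)+t$.

For $A>0$ put $\psi(t)=\frac32\log t-A/t$, and consider $\Phi=\varphi+\psi(\beta)$ on $\{\beta\ge1,R>0\}$. It tends to $-\infty$ at $Z$, and by \eqref{decay} also at infinity. On $\{\beta=1\}$ we have $\Phi\le C-A$. At a fixed point $x_1$ with $\beta(x_1)>2$ and $R(x_1)>0$ we have $\Phi\ge\varphi(x_1)-A/2$. So for large $A$ the maximum of $\Phi$ is attained at a point $x$ with $t_0=\beta(x)>1$. The ray $\sigma$ from $x$ avoids $S$, and therefore $Z$. Maximality gives
\begin{equation}\label{drop}
\varphi(x)-\varphi(\sigma(t))\ge\psi(t_0+t)-\psi(t_0)\ge\tfrac32\log(1+t/t_0).
\end{equation}

Apply Lemma~\ref{lem:var} to $\sigma|_{[0,\ell]}$, with $\chi=1$ on $[0,\ell/2]$ and $\chi$ linear on $[\ell/2,\ell]$. The function $t_0+\ell-D$ touches $\beta$ from below at $x$. Since $L\varphi>0$ and $\psi'>0$, we get $-\psi'(t_0)LD(x)+\psi''(t_0)\le0$. By \eqref{LD},
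$$
\int_0^{\ell/2}\varphi'^2\,dt-\frac{2n}\ell\le-LD(x)\le-\frac{\psi''(t_0)}{\psi'(t_0)}\le\frac2{t_0}.
$$
Thus $\int_0^\infty\varphi'^2\,dt\le2/t_0$, and in particular $\varphi(\sigma(t))=O(\sqrt t)$ as $t\to\infty$. Now \eqref{drop}, integration by parts and the Cauchy--Schwarz inequality give
$$
\frac3{2t_0}\le\int_0^\infty\frac{\varphi(x)-\varphi(\sigma(t))}{(t_0+t)^2}\,dt
=\int_0^\infty\frac{-\varphi'}{t_0+t}\,dt\le\frac{\sqrt2}{t_0},
$$
which is false.
\end{proof}

\section{A local maximum principle and the gradient estimate at infinity}\label{sec:grad}

Fix $r_0>0$ such that $\partial M\subset B_{r_0}$ and $u=-R>0$ on $\{r\ge r_0\}$. On this set let $\rho=(8(n-1)/u)^{1/2}$, so that Proposition~\ref{prop:QE} applies.

\begin{lemma}\label{lem:rough}
There is $C_0$ such that $|\nabla\rho|_g\le C_0$ and $\rho\le C_0r$ on $\{r\ge r_0\}$.
\end{lemma}

\begin{proof}
For $A\ge1$ let $F_A=q-A\sqrt u$. By \eqref{phi} we have $L\sqrt u\le\frac14q^2\sqrt u$. Together with \eqref{Lq}, this gives
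\begin{equation}\label{LF}
LF_A\ge\tfrac34q^3-\tfrac14q^3=\tfrac12q^3\qquad\text{where }F_A>0 .
\end{equation}

We claim that $F_1(x)\le C/r(x)$ when $r(x)>2r_0$. We may assume $F_1(x)>0$. Put $s=r(x)/2$, $d=d_g(x,\cdot)$ and $\eta=s^2-d^2$. Let $y$ maximize $\eta F_1$ on $\{d\le s\}$, and write $Q=q(y)$ and $\delta=s-d(y)$. Since $s^2F_1(x)\le\eta(y)F_1(y)\le2s\delta Q$, it suffices to bound $\delta Q$. So assume $\delta Q\ge2$.

Within distance $\delta/2$ of $y$ we have $\eta\ge\eta(y)/4$, and hence $q\le\sqrt u+4Q$. At those of these points where $\sqrt u\le2Q$, it follows that $|\nabla\sqrt u|=\frac12q\sqrt u\le6Q^2$. As $\sqrt{u(y)}<Q$, we conclude that $\sqrt u\le2Q$ within distance $1/(6Q)$ of $y$. Now \eqref{comp} with $\ell=\min\{d(y),1/(6Q)\}$ yields $Ld^2(y)\le CQs$. At the maximum point, therefore,
$$
\tfrac12\eta Q^3\le\eta LF_1\le F_1\Big(Ld^2+\frac{2|\nabla\eta|^2}\eta\Big)\le Q\Big(CQs+\frac{8s^2}\eta\Big).
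$$
Since $\eta(y)\ge s\delta$, we get $\frac12(\delta Q)^2\le C\delta Q+8$. This proves the claim.

Choose $A\ge1$ with $F_A\le0$ on $\{r=r_0\}$. By the claim, $\limsup_{x\to\infty}F_A\le0$, and \eqref{LF} excludes a positive maximum. So $q\le A\sqrt u$, and $|\nabla\rho|=\rho q/2$ is bounded. Integration along minimizing segments from $o$ gives the bound on $\rho$.
\end{proof}

For $r(x)>2r_0$, let $U_x$ be the closed $g$-ball of radius $\rho(x)/(2C_0)$ about $x$. On $U_x$ we have $r\ge r(x)/2$ and $|\rho-\rho(x)|\le\rho(x)/2$. The next lemma is a local form of the Omori--Yau principle.

\begin{lemma}[Local maximum principle]\label{lem:MP}
Let $\phi$ be smooth on $\{r>r_0\}$.
\begin{enumerate}
\item[(i)] If $\varepsilon>\max_{U_x}\phi-\phi(x)$, then at some $y\in U_x$ we have $\phi(y)\ge\phi(x)$, $|\nabla\phi|_h\le C\varepsilon$ and $\Delta_f\phi\le C\varepsilon$. The constant $C$ does not depend on $x$, $\phi$ or $\varepsilon$.
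\item[(ii)] If $\phi^*=\limsup_{x\to\infty}\phi$ is finite, then along some sequence $y_j\to\infty$ we have $\phi\to\phi^*$, $|\nabla\phi|_h\to0$ and $\limsup\Delta_f\phi\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=(2C_0\,d_g(x,\cdot)/\rho(x))^2$. By \eqref{comp}, $|\nabla\eta|_h\le C$ and $\Delta_f\eta=\rho^2L\eta\le C$ on $U_x$. The maximum of $\phi-\varepsilon\eta$ over $U_x$ is attained where $\eta<1$, which gives (i). For (ii), take $x_j\to\infty$ with $\phi(x_j)\to\phi^*$. Then apply (i) with $\varepsilon_j=\max_{U_{x_j}}\phi-\phi(x_j)+1/j$, which tends to zero.
\end{proof}

\begin{corollary}\label{cor:unbounded}
The function $\rho$ is unbounded on $\{r\ge r_0\}$.
\end{corollary}

\begin{proof}
Since $\Delta_fw=n-4>0$, Lemma~\ref{lem:MP}(i) gives $\lambda>1$ such that $\max_{U_x}\rho\ge\lambda\rho(x)$ whenever $r(x)>2r_0$. Starting at a point $x_0$, choose $x_{j+1}\in U_{x_j}$ with $\rho(x_{j+1})\ge\lambda\rho(x_j)$ for as long as $r(x_j)>2r_0$. If $\rho$ were bounded, the total distance travelled would be at most $C\sup\rho$, by summing a geometric series. For $r(x_0)$ large the process would never stop, and then $\rho(x_j)\to\infty$, a contradiction.
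\end{proof}

\begin{proposition}\label{prop:grad}
Let $\kappa=1/(3n)$. There are $r_1>r_0$ and $C$ such that, on $\{r\ge r_1\}$,
$$
G\le\Gamma+C\rho^{-\kappa},\qquad \rho\le\sqrt\Gamma\,r+Cr^{1-\kappa},\qquad \rho|\nabla\rho|_g\le\Gamma r+Cr^{1-\kappa}.
$$
\end{proposition}

\begin{proof}
We first compute in the metric $h$. By \eqref{QE},
$$
\tfrac12\Delta_fG=|\Hess w|^2+KG(G-1),\qquad \Delta_hw=(n-4)(1-G).
$$
Where $G>0$, the entry of $\Hess w$ in the direction of $\nabla w$ is $w_{11}=\ip{\nabla G}{\nabla w}/(2G)$. Moreover
$$
(n-1)|\Hess w|^2\ge(\Delta_hw-w_{11})^2\ge(\Delta_hw)^2-2w_{11}\Delta_hw .
$$
Set $\mathcal L=\Delta_f-\frac{2(n-4)(G-1)}{(n-1)G}\ip{\nabla w}{\nabla\cdot}$. Using $(n-4)^2+(n-1)K=3(n+2)$, we find
$$
\mathcal LG\ge\frac{2(G-1)\big(3(n+2)G-(n-4)^2\big)}{n-1},\qquad
\mathcal Lw=\frac{(n-4)(n+1-2G)}{n-1}.
$$
The lower bound for $\mathcal LG$ is positive when $G>\Gamma$. Since $G$ is bounded, Lemma~\ref{lem:MP}(ii) gives $\limsup_{x\to\infty}G\le\Gamma$.

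Choose $r_1$ with $G\le\Gamma+\frac12$ on $\{r\ge r_1\}$. As $\Gamma\le n/3$, at the points of this set with $G>0$ we have $\mathcal Lw\ge\frac13\ge\kappa G$, and so
$$
\mathcal L\rho^{-\kappa}=\kappa\rho^{-\kappa}(\kappa G-\mathcal Lw)\le0 .
$$
Choose $C$ so that $G-\Gamma-C\rho^{-\kappa}\le0$ on $\{r=r_1\}$. This function has nonpositive upper limit at infinity and no positive interior maximum. The first estimate follows.

In particular, $|\nabla\rho|_g\le\sqrt\Gamma+C\rho^{-\kappa}$. Therefore $\int_0^\rho(\sqrt\Gamma+Ct^{-\kappa})^{-1}dt$ has $g$-gradient at most one, and is at most $r+C$. It is also at least $\rho/\sqrt\Gamma-C\rho^{1-\kappa}$. Together with $\rho\le C_0r$, this gives the other two estimates.
\end{proof}

\section{A spectral estimate for the conformal metric}\label{sec:spec}

In this section $(M,g)$ is complete, critical and without boundary, $5\le n\le9$, $R\not\equiv0$, and $\mathbb T^k$ acts effectively by isometries. Then $K>0$ and $M$ is noncompact. By Proposition~\ref{prop:sign}, $\rho$ is defined on all of $M$. By Lemma~\ref{lem:rough}, $G$ is bounded and $\rho$ grows at most linearly, so $h$ is complete. The action preserves $R$, and hence $h$, $w$ and $\mu$. All derivatives and norms in this section refer to $h$.

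For $k\ge1$, let $\xi_1,\dots,\xi_k$ generate the action, and put $A_{ij}=\ip{\xi_i}{\xi_j}$ and $J=\det(A_{ij})$. By the principal orbit theorem, the open set $\{J>0\}$ has full measure. On it let $W=\frac12\log J$.

\begin{lemma}\label{lem:orbit}
On $\{J>0\}$ we have $\Delta_fW\ge kK$. Moreover $|\ip{\nabla W}{\nabla F}|\le\sqrt k\,|\Hess F|$ for every smooth invariant function $F$.
\end{lemma}

\begin{proof}
A linear change of generators alters $W$ by a constant, so we may take the $\xi_i$ orthonormal at the given point. They are commuting Killing fields. Hence $\nabla A_{ij}=-2\nabla_{\xi_j}\xi_i$, and this vector is orthogonal to the orbit. For invariant $F$ we get
\begin{equation}\label{trace}
\sum_i\Hess F(\xi_i,\xi_i)=-\sum_i\ip{\nabla_{\xi_i}\xi_i}{\nabla F}=\ip{\nabla W}{\nabla F},
\end{equation}
which proves the second assertion. Since $\nabla\xi_i$ is skew-symmetric,
$$
|\nabla\xi_i|^2\ge2\sum_j|\nabla_{\xi_j}\xi_i|^2=\frac12\sum_j|\nabla A_{ij}|^2 .
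$$
Bochner's formula $\frac12\Delta_hA_{ii}=|\nabla\xi_i|^2-\Ric_h(\xi_i,\xi_i)$ now gives
$$
\Delta_hW=\frac12\sum_i\Delta_hA_{ii}-\frac12\sum_{i,j}|\nabla A_{ij}|^2\ge-\sum_i\Ric_h(\xi_i,\xi_i).
$$
Subtract \eqref{trace} with $F=f$, and use \eqref{QE} together with $dw(\xi_i)=0$.
\end{proof}

\begin{proposition}\label{prop:spec}
Let $\Lambda=(n-4)^2+kK$. Then
$$
4\int_M|\nabla\phi|^2\,d\mu\ge\Lambda\int_M\phi^2\,d\mu\qquad\text{for all }\phi\in H^1(M,h,\mu).
$$
\end{proposition}

\begin{proof}
Let $E_0$ be the best constant in this inequality. By completeness it may be computed on $C_c^\infty(M)$.

Smoothing a distance function and averaging over the torus, we obtain a smooth, proper, invariant function $V\ge0$ with $|\nabla V|\le2$. For $\varepsilon>0$, the domain of the form $\int(4|\nabla\phi|^2+\varepsilon V\phi^2)\,d\mu$ embeds compactly in $L^2(\mu)$. So the form has a unique positive normalized ground state $\psi$:
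$$
-4\Delta_f\psi+\varepsilon V\psi=E_\varepsilon\psi,\qquad\int_M\psi^2\,d\mu=1 .
$$
By uniqueness, $\psi$ is invariant. Testing with compactly supported functions shows that $E_\varepsilon\to E_0$ as $\varepsilon\to0$.

Outside a compact set $\Omega$ we have $\varepsilon V-E_\varepsilon\ge4$, and thus $\Delta_f\psi\ge\psi$. Testing the equation with $(\psi-\max_\Omega\psi)_+$ shows that $\psi$ is bounded. Lemma~\ref{lem:MP}(ii) then shows that $\psi\to0$ at infinity.

Put $F=2\log\psi$ and $d\nu=\psi^2d\mu$. Then $\int|\nabla F|^2d\nu\le E_\varepsilon$ and $2\Delta_fF+|\nabla F|^2=\varepsilon V-E_\varepsilon$. The weighted Bochner formula and \eqref{QE} give
$$
\tfrac12\big(\Delta_f+\ip{\nabla F}{\nabla\cdot}\big)|\nabla F|^2
=|\Hess F|^2+K\ip{\nabla w}{\nabla F}^2-K|\nabla F|^2+\tfrac\varepsilon2\ip{\nabla V}{\nabla F}.
$$
Integrate against $\eta^2d\nu$, where $\eta$ is a cutoff. For $0<\delta<1$ the left side becomes
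$$
-2\int\eta\,\Hess F(\nabla F,\nabla\eta)\,d\nu\le\delta\int\eta^2|\Hess F|^2d\nu+\delta^{-1}E_\varepsilon\sup|\nabla\eta|^2 .
$$
Let $\eta\uparrow1$ with $\sup|\nabla\eta|\to0$, and then let $\delta\to0$. We obtain
\begin{equation}\label{fisher}
\int|\Hess F|^2d\nu+K\int\ip{\nabla w}{\nabla F}^2d\nu\le KE_\varepsilon+\varepsilon\sqrt{E_\varepsilon}.
\end{equation}

We bound the two integrals from below. Since $|\nabla w|$ is bounded, the same cutoffs justify
$$
n-4=\int\Delta_fw\,d\nu=-\int\ip{\nabla w}{\nabla F}d\nu .
$$
So the second integral in \eqref{fisher} is at least $(n-4)^2$.

If $k\ge1$, let $W_\tau=\frac12\log(J+\tau)$ for $\tau>0$. This function is smooth on $M$. On $\{J>0\}$ it is a convex function of $W$, with derivative $\vartheta=J/(J+\tau)$. By Lemma~\ref{lem:orbit} and continuity, $\Delta_fW_\tau\ge\vartheta kK$ on $M$. For $\delta>0$ the function $(\psi^2-\delta)_+$ has compact support, so
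$$
kK\int\vartheta\,(\psi^2-\delta)_+\,d\mu\le-\int_{\{\psi^2>\delta\}}\vartheta\ip{\nabla W}{\nabla F}d\nu\le\sqrt k\int|\Hess F|\,d\nu .
$$
Letting $\tau,\delta\to0$, we see that the first integral in \eqref{fisher} is at least $kK^2$. For $k=0$ this bound is trivial.

Hence $K\Lambda\le KE_\varepsilon+\varepsilon\sqrt{E_\varepsilon}$. Letting $\varepsilon\to0$ gives $E_0\ge\Lambda$.
\end{proof}

\section{Completion of the proofs of the rigidity theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
Assume $R\not\equiv0$. Propositions~\ref{prop:sign} and~\ref{prop:grad} give the sign of $R$ and the first inequality in \eqref{main}. For the second we work in the metric $g$.

Let $\vartheta:\mathbb R\to[0,1]$ be smooth and nondecreasing, equal to $0$ up to $1+\max_{\{r=r_1\}}\rho$, and equal to $1$ near $+\infty$. Set $\theta=\vartheta(\rho)$ on $\{r\ge r_1\}$ and $\theta=0$ elsewhere. Then $\theta$ is smooth and vanishes near $\partial M$. By Corollary~\ref{cor:unbounded}, $\theta\not\equiv0$. Proposition~\ref{prop:QE}(ii) gives
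\begin{equation}\label{div}
\operatorname{div}(\theta\rho^{-3}\nabla\rho)\ge(n-4)\theta\rho^{-4}.
\end{equation}
Let $\mathcal E(s)=\int_{B_s}\theta\rho^{-4}dV$, which is nondecreasing and eventually positive. Test \eqref{div} with the function of $r$ that falls linearly from $1$ to $0$ on $[s,s+\delta]$, and let $\delta\to0$. By Proposition~\ref{prop:grad},
$$
(n-4)\mathcal E(s)\le(\Gamma s+Cs^{1-\kappa})\,\mathcal E'(s)
$$
for almost every large $s$. Thus $(\log\mathcal E)'\ge\frac{n-4}{\Gamma s}-Cs^{-1-\kappa}$, and for large $s$
\begin{equation}\label{energy}
\mathcal E(s)\ge c\,s^{(n-4)/\Gamma}=c\,s^{2P_n-4}.
\end{equation}
Next test \eqref{div} with $\eta^4$, where $\eta$ is the function of $r$ that falls linearly from $1$ to $0$ on $[s,2s]$. Lemma~\ref{lem:rough} and H\"older's inequality give
$$
\int\theta\rho^{-4}\eta^4\,dV\le\frac Cs\int\theta\rho^{-3}\eta^3\,dV
\le\frac Cs\Big(\int\theta\rho^{-4}\eta^4\,dV\Big)^{3/4}\Vol(B_{2s})^{1/4}.
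$$
Hence $\Vol(B_{2s})\ge cs^4\mathcal E(s)$. With \eqref{energy}, this proves \eqref{main} and rules out (a).

For small $t$, the set $\{|R|>t\}$ contains $B_{c/\sqrt t}\setminus B_{r_0}$. Its volume is therefore at least $ct^{-P_n}$, which rules out (b). Finally, (c) implies (b), because $R\in L^p$ gives $t^p\Vol\{|R|>t\}\to0$ as $t\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Suppose that $R\not\equiv0$, and use the notation of Section~\ref{sec:spec}. Put $s=2p-4$ and $\phi=e^{-sw/2}$. Then $\phi^2d\mu=\rho^{-2p}dV_g$ has finite mass. As $G$ is bounded, $\phi\in H^1(M,h,\mu)$. Integrating $\Delta_fw=n-4$ against $\phi^2$, with cutoffs, gives
$$
(n-4)\int\phi^2d\mu=s\int G\phi^2d\mu .
$$
So $s>0$, and
$$
4\int|\nabla\phi|_h^2\,d\mu=s^2\int G\phi^2d\mu=s(n-4)\int\phi^2d\mu .
$$
The hypothesis $p\le P_{n,k}$ is equivalent to $s(n-4)\le\Lambda$. By Proposition~\ref{prop:spec}, equality holds and $\phi$ minimizes the Rayleigh quotient. Therefore
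$$
s(n-4)\phi=-4\Delta_f\phi=\big(2s(n-4)-s^2G\big)\phi,
$$
and $|\nabla\rho|_g^2=(n-4)/s$ is a positive constant. As in the endpoint argument of \cite{CMM3}, this is impossible: the flow of $-\nabla_g\rho$ exists for all time and would make $\rho$ negative.

For the last assertion, suppose that $0\not\equiv R\in L^p$. Some ball carries more than half of the finite invariant measure $|R|^pdV_g$, so it meets its image under every isometry. Hence the isometry group is a compact Lie group. If there is a nonzero Killing field, this group contains a circle, and the case $k=1$ applies.
\end{proof}

\section{Examples and optimality}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(i)}]
Let $M=[1,\infty)\times\Sigma^{n-1}$ with $\Sigma$ closed, and let $\rho=\sqrt\Gamma\,t$. For $n\le9$, take $\Sigma$ of constant negative curvature with $\Ric_\Sigma=(n-10)g_\Sigma$, and $g=dt^2+t^2g_\Sigma$. For $n\ge10$, take $\Sigma$ flat and $g=dt^2+t^{12/(n-4)}g_\Sigma$.

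After multiplication by $t^2$, both sides of the tensor equation in Proposition~\ref{prop:QE}(ii) have radial and tangential eigenvalues
$$
0,\ \ -8\qquad(n\le9),\qquad\qquad \frac{6(n-1)(n-10)}{(n-4)^2},\ \ \frac{12-30n}{(n-4)^2}\qquad(n\ge10).
$$
The volume form is $t^{2P_n-1}dt\,dV_\Sigma$, so $\rho\Delta\rho=\Gamma(2P_n-1)=3\Gamma+n-4$. Thus $g$ is critical with $R=-8(n-1)/(\Gamma t^2)$, and the assertions follow.
\end{proof}

For part (ii), let $5\le n\le9$ and put $m=(n-4)^2/K$ and $v=\rho^{K/(n-4)}$. Then \eqref{QE} becomes
\begin{equation}\label{QEv}
\Ric_h-mv^{-1}\Hess_hv=-Kh,\qquad \Delta_h\log v+m|\nabla\log v|_h^2=K .
\end{equation}
Let $\Sigma^{n-2-j}$ be a point, or a closed hyperbolic manifold scaled so that $\Ric_\Sigma=-Kg_\Sigma$. On $\mathbb R^2\times\mathbb T^j\times\Sigma$, with polar coordinates $(t,\theta)$ on $\mathbb R^2$, consider
$$
h=h_0+v(t)^2\sum_{i=1}^je^{2\phi_i}d\theta_i^2+g_\Sigma,\qquad h_0=dt^2+b(t)^2d\theta^2 .
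$$
Here $(\phi_1,\dots,\phi_j)=y(t)(e\cos\theta+e'\sin\theta)$, where $e,e'\in\mathbb R^j$ are orthonormal and orthogonal to $(1,\dots,1)$. If $j<3$ we set $\phi_i=y=0$.

Put $N=m+j$ and $\mathcal D=\Delta_{h_0}+N\ip{\nabla\log v}{\nabla\cdot}$. Since $\sum\phi_i=0$, the warped product formulas reduce \eqref{QEv} to
\begin{equation}\label{base}
\mathcal D\log v=K,\qquad \mathcal D\phi_i=0,\qquad \Ric_{h_0}-Nv^{-1}\Hess_{h_0}v-\sum_id\phi_i\otimes d\phi_i=-Kh_0 .
\end{equation}
Write $x=v'/v$ and $z=y/b$. The first two equations and the $\theta\theta$-component of the third are
\begin{equation}\label{ODE}
(v^Nbx)'=Kv^Nb,\qquad (v^Nby')'=v^Ny/b,\qquad (v^Nb')'=v^Nb\,(K-z^2).
\end{equation}
The $t\theta$-component holds identically. The two diagonal components differ by
$$
\mathcal C=NK-N(N-1)x^2-2Nx\,b'/b+y'^2-z^2,
$$
and \eqref{ODE} implies $\mathcal C'=-2(Nx+b'/b)\,\mathcal C$. So $(v^Nb)^2\mathcal C$ is constant, and it vanishes if the solution is smooth at the origin.

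Therefore every global solution of \eqref{ODE} that is smooth at the origin, with $v(0)=1$, yields a critical metric $g=\rho^2h$ with $R<0$. The first equation gives $x\ge0$. Hence $g\ge h$, and $g$ is complete. Also
\begin{equation}\label{Lp}
\int_M|R|^p\,dV_g=C\int_0^\infty v^{\,j-(2p-n)(n-4)/K}\,b\,dt,
\end{equation}
and $p>P_{n,k}$ is equivalent to $(2p-n)(n-4)/K>k$.

Substitution shows that one solution is
\begin{equation}\label{soliton}
y=0,\qquad v=\Big(\cosh\frac{\sqrt{(N+1)K}\,t}{2}\Big)^{2/(N+1)},\qquad b=\frac{v'}{v''(0)} .
\end{equation}
This is a known two-dimensional quasi-Einstein metric \cite[9.118]{Besse}. For integer $N$ it corresponds to the Horowitz--Myers metric \cite{HM}. We need a second solution, in which $b$ grows much more slowly.

\begin{lemma}\label{lem:shoot}
System \eqref{ODE} has a global solution, smooth at the origin and with $v(0)=1$, such that $\log b=o(t)$ and $\log v\ge ct$ for large $t$.
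\end{lemma}

\begin{proof}
\emph{Local solutions.} Write $h_0=e^{2\lambda}(ds^2+s^2d\theta^2)$, $v=e^\omega$ and $y=s\zeta$. With dots denoting $s$-derivatives, \eqref{ODE} becomes
\begin{gather*}
\ddot\omega+\dot\omega/s+N\dot\omega^2=Ke^{2\lambda},\qquad
\ddot\zeta+3\dot\zeta/s+N\dot\omega(\dot\zeta+\zeta/s)=0,\\
\ddot\lambda+\dot\lambda/s+N\dot\omega(\dot\lambda+1/s)=Ke^{2\lambda}-\zeta^2 .
\end{gather*}
We use the following standard fact \cite[Theorem~4.7]{FH}. Suppose that $M_{-1},M_0$ are smooth, that $M_{-1}(Y_0)=0$, and that $dM_{-1}(Y_0)$ has no positive integer eigenvalue. Then $\dot Y=s^{-1}M_{-1}(Y)+M_0(s,Y)$ has a unique smooth local solution with $Y(0)=Y_0$, and this solution depends continuously on $Y_0$.

Our unknowns are $\omega,\lambda,\zeta$, their derivatives, and the constant $K$. The eigenvalues are $0$, $-1$ and $-3$. So for each $\alpha\ge0$ there is a solution with $(\omega,\lambda,\zeta)=(0,0,\alpha)$ and vanishing first derivatives at $s=0$. Its Taylor series is even, by the symmetry $s\mapsto-s$, so $h$ and $v$ are smooth at the origin. For $\alpha=0$ it is \eqref{soliton}.

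We return to the variable $t$, and continue the solution maximally with $b>0$. Let $\alpha>0$. Then $y,y'>0$ for $t>0$, by \eqref{ODE}. The quantity $P=by'/y$ satisfies $P(0)=1$ and $P'=(1-P^2)/b-NxP$. Hence $P\le1$, that is,
\begin{equation}\label{ybound}
y'/y\le1/b .
\end{equation}

\emph{Shooting.} Let $\mathcal A$ be the set of $\alpha>0$ for which $b'<0$ somewhere. Let $\mathcal B$ be the set of $\alpha>0$ for which there is $t_0>0$ with
$$
b'>0\text{ on }[0,t_0],\qquad z'(t_0)<0,\qquad z(t_0)^2+b(t_0)^{-2}<K .
$$
Both sets are open. They are also disjoint. Indeed, \eqref{ODE} gives
$$
\big(v^Nb\,z'/z\big)'=v^Nb\,\big(z^2+b^{-2}-K-(y'/y)^2\big).
$$
So the inequalities $z'<0$ and $b'>0$ persist for as long as $z^2+b^{-2}<K$, and they make $z^2+b^{-2}$ decrease.

Small $\alpha$ belong to $\mathcal B$. To see this, choose $t_0$ at which \eqref{soliton} has $b'>1$ and $b^{-2}<K/2$. Then use continuous dependence and the bound $z'/z\le(1-b')/b$, which follows from \eqref{ybound}.

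Large $\alpha$ belong to $\mathcal A$. Replacing $(s,\zeta)$ by $(\alpha s,\zeta/\alpha)$ changes the parameters $(\alpha,K)$ to $(1,K/\alpha^2)$. For the limiting parameters $(1,0)$ the solution is $\omega=0$, $\zeta=1$, $\lambda=-s^2/4$. Its function $b=se^{-s^2/4}$ has negative derivative for $s>\sqrt2$.

Since $(0,\infty)$ is connected, we may fix $\alpha>0$ outside $\mathcal A\cup\mathcal B$.

\emph{Growth.} For this $\alpha$ we have $b'\ge0$. Thus $x'\le K-Nx^2$ and $b''\le Kb$, and in particular $0\le x\le\sqrt{K/N}$. Since $y$ solves a linear equation, the solution is global.

In fact $b'>0$ everywhere. At a zero of $b'$ we would have $b''=0$, hence $z^2=K$ and $z'=y'/b>0$. Then \eqref{ODE} would make $b'$ negative immediately afterwards.

If $b$ is bounded, then $\log b=o(t)$. Otherwise $b\to\infty$, and $b^{-2}<K/2$ for large $t$. Since $\alpha\notin\mathcal B$, at such times $z^2<K/2$ forces $z'\ge0$. Hence $z$ is bounded away from zero, which means $b\le Cy$. By \eqref{ybound}, $\log y=o(t)$, and again $\log b=o(t)$.

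Finally, integrate $K=x'+Nx^2+xb'/b$ from $1$ to $t$. Since $x$ is bounded, this gives $Kt\le C(1+\log v+|\log b|)$. So $\log v\ge ct$ for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}\textup{(ii)}]
If $k\ne n-2$, take $j=k-1$ and the solution \eqref{soliton}. Then $\dim\Sigma=n-1-k\ne1$, so $\Sigma$ exists. The rotations of $\mathbb R^2$ and the translations of $\mathbb T^{k-1}$ give an effective isometric $\mathbb T^k$-action. Since $b\,dt$ is a constant multiple of $dv$, the integral \eqref{Lp} is finite exactly when $p>P_{n,k}$.

If $k=n-2$, take $j=k\ge3$, let $\Sigma$ be a point, and use Lemma~\ref{lem:shoot}. The torus $\mathbb T^k$ acts by translations. For $p>P_{n,k}$ the integrand in \eqref{Lp} is $v^{-\varepsilon}b$ with $\varepsilon>0$, and it decays exponentially.
\end{proof}

\begin{remark}
For $k=n-1$ we recover the manifold $\mathbb R^2\times\mathbb T^{n-2}$ and the exponent $\frac{7n-10}{2(n-4)}$ of \cite[Theorem~1.4]{CMM3}, so that case is not new.

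The remaining question for $n=5,7,8,9$ is whether a complete critical manifold without boundary can have $0\not\equiv R\in L^p$ with $n/2<p\le P_{n,1}$. By Theorem~\ref{thm:sym} and its proof, such a manifold would have finite isometry group. By Theorem~\ref{thm:ex}\textup{(i)}, it cannot be excluded by an argument that uses the critical equation only near infinity.
\end{remark}

\end{document}
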